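\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\To}{\rightrightarrows}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

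\begin{document}

\title{\sffamily Local boundedness and generic continuity of accretive
operators in Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study whether accretive operators, like monotone ones, are locally bounded
and generically continuous on the interior of their domains. We show that local
boundedness holds in every equivalent norm if and only if the space contains no
copy of $c_0$. Generic norm continuity holds in every norm on every subspace of
a weakly compactly generated space, but $\ell^1(\omega_1)$ carries an
$m$-accretive operator with full domain that is nowhere single-valued. We also
answer a question of Lins on nonexpansive maps with surjective displacement.
\end{abstract}

\section{Introduction}

In what follows $(X,\|\cdot\|)$ is a real Banach space, $X^*$ is its dual and
$\scal{\cdot}{\cdot}$ is the duality pairing. We write $B_X$ for the closed unit
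ball, $B_\delta(x)$ for the closed ball with centre $x$ and radius $\delta$, and
$\NN$ for the positive integers. The \emph{graph}, \emph{domain} and
\emph{range} of a set-valued operator $A\colon X\To X$ are denoted by $\gra A$,
$\dom A$ and $\ran A$, and $A(S):=\bigcup_{x\in S}Ax$.

The operator $A$ is \emph{accretive} if
\begin{equation}\label{e:acc}
\|x-y\|\le\|x-y+\lambda(u-v)\|,\quad
\forall (x,u),(y,v)\in\gra A,\ \forall\lambda>0,
\end{equation}
and \emph{$m$-accretive} if, in addition, $\ran(\Id+\lambda A)=X$ for all
$\lambda>0$. In Hilbert space \eqref{e:acc} is just monotonicity. In general it
depends on the choice of norm, and it is the condition behind the generation of
nonlinear contraction semigroups; see \cite{Kato,CL,Barbu}. Many applications
take place in spaces, such as $L^1$, that are neither smooth nor reflexive.

We call $x$ an \emph{absorbing point} of $\dom A$ if for each $z\in X$ there is
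$s>0$ with $x+sz\in\dom A$. Interior points are absorbing. The operator $A$ is
\emph{locally bounded} at $x$ if $A(B_\delta(x))$ is bounded for some
$\delta>0$. The \emph{oscillation} of $A$ at $x\in\dom A$ is
\[
\osc_A(x):=\inf_{\delta>0}\diam A(B_\delta(x)),
\]
and $x$ is a \emph{point of continuity} if $\osc_A(x)=0$. This means that $Ax$
is a singleton and $A$ is norm-to-norm upper semicontinuous at $x$. We say that
$A$ is \emph{generically continuous} if $\{x\in\dom A\mid\osc_A(x)>0\}$ is
meagre in $X$. In that case the points of continuity in $\inte\dom A$ form a
dense $G_\delta$ subset of $\inte\dom A$.

Our Banach space terminology is that of \cite{DGZ}. A Banach space is
\emph{weakly compactly generated} (WCG) if $\bigcup_{m\in\NN}mK$ is dense in it
for some weakly compact, absolutely convex set $K$. Separable spaces, reflexive
spaces, $c_0(\Gamma)$, and $L^1(\mu)$ for $\sigma$-finite $\mu$ are WCG. The norm
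is \emph{locally uniformly rotund} (LUR) if
\begin{equation}\label{e:LUR}
\limsup\|w_n\|\le\|v\|\ \text{ and }\ \liminf\|v+w_n\|\ge2\|v\|
\quad\Longrightarrow\quad w_n\to v.
\end{equation}

Two theorems govern a monotone operator $X\To X^*$ on the interior of its
domain. It is locally bounded there (Rockafellar \cite{Rock}; see \cite{BF} for
absorbing points), and it is generically norm continuous there if $X$ is an
Asplund space (Kenderov \cite{Ken}). The accretive counterparts have been known
only under restrictions on the space. Fitzpatrick, Hess and Kato \cite{FHK}
proved local boundedness in 1972 when $X^*$ is uniformly convex, and every
version of their theorem that we know of assumes at least
reflexivity.\footnote{The bibliography of \cite{Kol} lists a paper on
boundedness by Calvert, Fitzpatrick and Solomon, which we have not been able to
consult.} The strongest results on continuity known to us are those of Vesel\'y
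\cite{Ves} from 1989; see also Kolom\'y \cite{Kol}. Vesel\'y proved generic
continuity in separable spaces. He also proved it on $\inte\dom A$ when $A$ has
a norm-to-weak upper semicontinuous extension there, and hence in reflexive
spaces with a Fr\'echet smooth norm.

These results leave open whether either theorem holds for accretive operators
in an arbitrary Banach space. We show that both fail in general, and that both
hold far beyond the classes above.
\begin{enumerate}
\item Local boundedness holds for all accretive operators in all equivalent
norms if and only if $X$ contains no isomorphic copy of $c_0$
(Theorem~\ref{t:char}).
\item Generic continuity holds in every equivalent norm on a subspace of a WCG
space (Theorem~\ref{t:WCG}). This contains Vesel\'y's theorems for separable
and for reflexive spaces, and removes smoothness from the latter.
\item On $\ell^1(\omega_1)$ there is an $m$-accretive operator with full domain
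and bounded range that is nowhere single-valued (Theorem~\ref{t:ell1}). An
$L^1$-space has the generic continuity property exactly when it is WCG
(Corollary~\ref{c:L1}).
\end{enumerate}

The paper has four further sections. Section~\ref{s:prelim} records the two
classical facts that we need and three lemmas. Local boundedness is treated in
Section~\ref{s:bdd} and generic continuity in Section~\ref{s:cont}.
Section~\ref{s:final} gives one more limiting example and then considers
inverses of accretive operators, where we answer a question of Lins \cite{Lins}.

\section{Preliminary results}\label{s:prelim}

The absence of $c_0$ will be used only through the following theorem.

\begin{fact}[Bessaga--Pe{\l}czy\'nski]\label{f:BP}
\emph{(See \cite{BP} or \cite[Chapter~V]{Diestel}.)}
Suppose that $X$ contains no isomorphic copy of $c_0$. If the sums
$\sum_{n\in F}z_n$, taken over all finite $F\subseteq\NN$, form a bounded set,
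then $\sum_n z_n$ converges unconditionally.
\end{fact}

\begin{fact}[Namioka]\label{f:Nam}
\emph{(See \cite{Nam74,Nam87}.)}
Let $K$ be a weakly compact subset of a Banach space and let $\eps>0$. Every
nonempty subset of $K$ has a nonempty relatively weakly open subset of norm
diameter at most $\eps$.
\end{fact}

The next lemma follows by the usual transfinite exhaustion of a fragmented set;
compare \cite{Rib}.

\begin{lemma}\label{l:frag}
Let $K$ be a weakly compact subset of a Banach space $Z$, let $D$ be a dense
subset of a nonempty open set $U\subseteq X$, let $k\colon D\to K$ be any map, and
let $\eps>0$. For nonempty open $V\subseteq U$, let $K(V)$ be the weak closure of
$k(D\cap V)$. Then there are a nonempty open set $U'\subseteq U$ and
$b\in K(U')$ such that
\[
K(V)\cap(b+\eps B_Z)\ne\varnothing
\quad\text{for every nonempty open }V\subseteq U'.
\]
\end{lemma}

\begin{proof}
We define an increasing transfinite sequence of relatively weakly open sets
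$W_\xi\subseteq K$. Put $W_0:=\varnothing$ and take unions at limit ordinals. If
$W_\xi\ne K$, apply Fact~\ref{f:Nam} to $K\setminus W_\xi$ to get
$W_{\xi+1}\supsetneq W_\xi$ with $\diam(W_{\xi+1}\setminus W_\xi)\le\eps$. The
process stops when it reaches $K$.

Let $\xi$ be the least ordinal such that $K(U')\subseteq W_\xi$ for some nonempty
open $U'\subseteq U$, and fix such a $U'$. Since $K(U')$ is nonempty and weakly
compact, $\xi$ is a successor, say $\xi=\zeta+1$. If $V\subseteq U'$ is nonempty
and open, then $K(V)$ is contained in $W_{\zeta+1}$ but not in $W_\zeta$. So any
$b\in K(U')\setminus W_\zeta$ has the required property.
\end{proof}

We now draw two consequences of \eqref{e:acc}. The first bounds a value of $A$
by testing it against nearby points of the domain. This is a standard device
for monotone operators; see \cite{Rock} and \cite[Section~3]{BY}.

\begin{lemma}[Testing inequality]\label{l:test}
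Let $A\colon X\To X$ be accretive. Let $(x,u)\in\gra A$ with $u\neq0$, and put
$e:=u/\|u\|$. Then
\begin{equation}\label{e:test}
\|y-x-te\|\ge\|y-x\|-t\frac{\|v\|}{\|u\|},\quad
\forall (y,v)\in\gra A,\ \forall t>0.
\end{equation}
Consequently, if $U$ is open, $M\ge0$, and
$\{y\in U\mid Ay\cap MB_X\ne\varnothing\}$ is dense in $U$, then
$A(U)\subseteq MB_X$.
\end{lemma}

\begin{proof}
With $\lambda:=t/\|u\|$, \eqref{e:acc} gives
$\|y-x\|\le\|y-x-te\|+\lambda\|v\|$, which is \eqref{e:test}. If $x\in U$, choose
$t>0$ with $x+te\in U$, and let $y\to x+te$ through points having a value $v$
with $\|v\|\le M$. We obtain $0\ge t-tM/\|u\|$, that is, $\|u\|\le M$.
\end{proof}

\begin{lemma}[Comparison of slopes]\label{l:slope}
Let $A\colon X\To X$ be accretive, let $(x,v)\in\gra A$, and let $U$ be an open
set containing $x$. Given $h\in X$ and $\alpha,\beta,\eta>0$, there is a nonempty
open set $V\subseteq U$ such that
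\begin{equation}\label{e:slope}
\frac{\|h+\alpha w\|-\|h\|}{\alpha}\ge\frac{\|h\|-\|h-\beta v\|}{\beta}-\eta,
\quad\forall w\in A(V).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $2\delta(1/\alpha+1/\beta)\le\eta$, and then $\tau>0$ so
small that
\[
V:=\{x+\tau g\mid\|g-h\|<\delta\}\subseteq U.
\]
Let $w\in A(x+\tau g)$ with $\|g-h\|<\delta$. By \eqref{e:acc} and homogeneity,
\[
\|g\|\le\Big\|g+\frac{\alpha\beta}{\alpha+\beta}(w-v)\Big\|
\le\frac{\beta}{\alpha+\beta}\|g+\alpha w\|
+\frac{\alpha}{\alpha+\beta}\|g-\beta v\|.
\]
Rearranging, we get
\[
\frac{\|g+\alpha w\|-\|g\|}{\alpha}\ge\frac{\|g\|-\|g-\beta v\|}{\beta}.
\]
Replacing $g$ by $h$ changes the two sides by at most $2\delta/\alpha$ and
$2\delta/\beta$ respectively, and \eqref{e:slope} follows.
\end{proof}

\section{Local boundedness of accretive operators}\label{s:bdd}

Suppose that $A$ is unbounded near $0$, with large values in the directions
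$e_n$. By \eqref{e:test}, the norm of a point of $\dom A$ can hardly be reduced
by subtracting a positive multiple of $e_n$ when $n$ is large. The next lemma
produces a point whose norm can be so reduced for infinitely many $n$. The way
$c_0$ enters is akin to Fonf's theorem \cite{Fonf} on spaces whose dual ball has
few extreme points.

\begin{lemma}[Descent in infinitely many directions]\label{l:descent}
Suppose that $X$ contains no isomorphic copy of $c_0$, and let $(e_n)_{n\in\NN}$
be unit vectors in $X$. Then there exist $z\in X$, numbers $0<t_n\le\frac43$ and
an infinite set $S\subseteq\NN$ such that
\begin{equation}\label{e:descent}
\|z-t_ne_n\|\le\|z\|-4^{-n},\quad\forall n\in S.
\end{equation}
\end{lemma}

\begin{proof}
Whenever $F\subseteq\NN$ is finite and $t_n$ has been defined for $n\in F$, put
\begin{equation}\label{e:Phi}
\Phi(F):=\Big\|\sum_{n\in F}t_ne_n\Big\|-\sum_{n\in F}4^{-n}.
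\end{equation}
We choose $t_k>0$ inductively so that
\begin{equation}\label{e:max}
\max_{F\subseteq\{1,\dots,k\}}\Phi(F)=1-2^{-k}.
\end{equation}
For $k=0$ this says that $\Phi(\varnothing)=0$. Suppose that $t_1,\dots,t_{k-1}$
have been chosen. The left side of \eqref{e:max} is a continuous function of
$t_k\ge0$. It equals $1-2^{-(k-1)}$ at $t_k=0$ and tends to $+\infty$ with $t_k$.
Hence \eqref{e:max} holds for some $t_k>0$.

By \eqref{e:max}, $\|\sum_{n\in F}t_ne_n\|\le\frac43$ for every finite $F$. In
particular $t_n\le\frac43$, and $\sum_nt_ne_n$ converges unconditionally by
Fact~\ref{f:BP}. Therefore \eqref{e:Phi} makes sense for every $F\subseteq\NN$,
and $\Phi(F\cap\{1,\dots,k\})\to\Phi(F)$ uniformly in $F$. Thus $\Phi$ is
continuous on the compact space $\{0,1\}^{\NN}$ of all subsets of $\NN$, and it
attains its maximum at some set $S$.

By \eqref{e:max} this maximum is $1$, while $\Phi(F)<1$ for finite $F$. So $S$ is
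infinite. Put $z:=\sum_{n\in S}t_ne_n$. For $n\in S$, the inequality
$\Phi(S\setminus\{n\})\le\Phi(S)$ is precisely \eqref{e:descent}.
\end{proof}

\begin{theorem}[Local boundedness]\label{t:bdd}
Suppose that $X$ contains no isomorphic copy of $c_0$. Then every accretive
operator $A\colon X\To X$ is locally bounded at every absorbing point of
$\dom A$.
\end{theorem}

\begin{proof}
After a translation, the absorbing point is $0$. If $A$ is not locally bounded
at $0$, there are $(x_n,u_n)\in\gra A$ with
\[
\|x_n\|\le8^{-n}\quad\text{and}\quad\|u_n\|\ge8^n,\quad\forall n\in\NN.
\]
Apply Lemma~\ref{l:descent} to $e_n:=u_n/\|u_n\|$ to obtain $z$, $(t_n)$ and $S$.
Choose $s>0$ with $sz\in\dom A$, and take $v\in A(sz)$. By \eqref{e:test} with
$y=sz$ and $t=st_n$,
\[
s\|z-t_ne_n\|\ge s\|z\|-2\|x_n\|-st_n\frac{\|v\|}{\|u_n\|}.
\]
Together with \eqref{e:descent}, this yields
\[
s\,4^{-n}\le\big(2+\tfrac43s\|v\|\big)8^{-n},\quad\forall n\in S.
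\]
This is impossible, because $S$ is infinite.
\end{proof}

Theorem~\ref{t:bdd} applies, in any norm, to every weakly sequentially complete
space and to every space with the Radon--Nikod\'ym property. Its hypothesis
cannot be weakened without reference to the norm.

\begin{example}[Failure of local boundedness]\label{ex:c0}
Let $Y\subseteq X$ be a subspace isomorphic to $c_0$. Let $(e_n)$ be a basis of
$Y$ equivalent to the unit vector basis of $c_0$, and extend its coordinate
functionals to a bounded sequence $(f_n)$ in $X^*$. Put
\begin{align*}
\nn{x}&:=\max\Big\{\sup_k|f_k(x)|,\ \dist(x,Y)\Big\},\\
p_n(x)&:=\max\Big\{\sup_{k\ne n}|f_k(x)|,\ \dist(x,Y)\Big\},\qquad
g_n(x):=\big(f_n(x)-p_n(x)\big)^+.
\end{align*}
Then $\nn{\cdot}$ is an equivalent norm on $X$, and
\[
Ax:=\sum_{n}n^2g_n(x)e_n
\]
defines a map $X\to X$ that is $m$-accretive for $\nn{\cdot}$ and is not locally
bounded at $0$. If $Y=c_0$ with its usual basis and coordinates, and $X=c_0$ or
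$X=\ell^\infty$, then $\nn{\cdot}$ is the supremum norm.
\end{example}

\begin{proof}
Take $c\ge1$ such that $\|f_k\|\le c$ for all $k$ and $\|y\|\le c\sup_k|f_k(y)|$
for $y\in Y$. Then $\nn{x}\le c\|x\|$. For every $y\in Y$,
\[
\|x\|\le\|x-y\|+c\sup_k|f_k(y)|\le(1+c^2)\|x-y\|+c\sup_k|f_k(x)|,
\]
so that $\|x\|\le(1+c+c^2)\nn{x}$. Thus the norms are equivalent. For each $x$,
at most one $g_n(x)$ is nonzero, so $A$ is well defined. Since $A(e_n/n)=ne_n$,
it is not locally bounded at $0$.

To prove accretivity, let $h:=x-y$, $w:=Ax-Ay$ and $\lambda>0$. Then $w\in Y$,
and $F:=\{n\mid f_n(w)\ne0\}$ is finite.

\emph{Case 1}: $|f_n(h)|<\nn{h}$ for all $n\in F$. Then
$\nn{h}=\max\{\sup_{k\notin F}|f_k(h)|,\dist(h,Y)\}$. The right side is unchanged
when $h$ is replaced by $h+\lambda w$. Hence $\nn{h}\le\nn{h+\lambda w}$.

\emph{Case 2}: $|f_n(h)|=\nn{h}$ for some $n\in F$. Interchanging $x$ and $y$ if
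necessary, we have $f_n(h)=\nn{h}$. As $p_n$ is a seminorm,
\[
f_n(x)-f_n(y)=\nn{h}\ge p_n(h)\ge p_n(x)-p_n(y).
\]
So $g_n(x)\ge g_n(y)$, that is, $f_n(w)\ge0$. Hence
$\nn{h+\lambda w}\ge f_n(h+\lambda w)\ge\nn{h}$.

Finally, we solve $x+\lambda Ax=z$. If $g_n(z)=0$ for all $n$, take $x:=z$. If
$g_n(z)>0$, take
\[
x:=z-\frac{\lambda n^2g_n(z)}{1+\lambda n^2}\,e_n.
\]
Then $p_n(x)=p_n(z)$ and $g_n(x)=g_n(z)/(1+\lambda n^2)>0$, and so
$x+\lambda Ax=z$.
\end{proof}

We arrive at our first main result.

\begin{theorem}[Characterization of local boundedness]\label{t:char}
The following are equivalent.
\begin{enumerate}
\item $X$ contains no isomorphic copy of $c_0$.
\item In every equivalent norm on $X$, every accretive operator is locally
bounded at each interior point of its domain.
\item In every equivalent norm on $X$, every single-valued $m$-accretive operator
with full domain is locally bounded at each point.
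\end{enumerate}
\end{theorem}

\begin{proof}
Condition (i) does not depend on the equivalent norm, so (i)$\Rightarrow$(ii)
follows from Theorem~\ref{t:bdd}. The implication (ii)$\Rightarrow$(iii) is
trivial, and (iii)$\Rightarrow$(i) follows from Example~\ref{ex:c0}.
\end{proof}

\section{Generic continuity of accretive operators}\label{s:cont}

Inequality \eqref{e:acc} need not survive weak limits of values, so we cannot
count on a norm-to-weak upper semicontinuous extension of $A$. We work instead
with the values themselves, and add them up with rapidly decreasing weights.
Such sums are familiar from James's work on weak compactness \cite{James}, and
the proof ends with Grothendieck's interchange of limits.

\begin{proposition}[Small oscillation]\label{p:osc}
Let $X$ be a closed subspace of a Banach space $Z$, let $K\subseteq Z$ be weakly
compact, and let $\eps>0$. Let $A\colon X\To X$ be accretive and let
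$U\subseteq X$ be nonempty and open. Suppose that
\[
D:=\{x\in U\mid Ax\cap(K+\eps B_Z)\ne\varnothing\}
\]
is dense in $U$. Then $\diam A(U')\le12\eps$ for some nonempty open set
$U'\subseteq U$.
\end{proposition}

\begin{proof}
For $x\in D$, choose $s(x)\in Ax$ and $k(x)\in K$ with
\begin{equation}\label{e:sk}
\|s(x)-k(x)\|\le\eps.
\end{equation}
Let $K(\cdot)$, $U'$ and $b$ be as in Lemma~\ref{l:frag}. The set
$\{z\in Z\mid\dist(z,X)\le\eps\}$ is closed and convex and contains $k(D)$, so it
contains $b$. Take $a\in X$ with $\|a-b\|\le2\eps$. Subtracting $a$ from the
values of $A$, $s$ and $k$, and from $K$, we may assume that $a=0$. Then
\begin{equation}\label{e:near}
K(V)\cap3\eps B_Z\ne\varnothing
\quad\text{for every nonempty open }V\subseteq U'.
\end{equation}
Put $r:=6\eps$. It is enough to prove that $A(U')\subseteq rB_X$.

For $v\in X$, define the open set
\[
C(v):=\big\{h\in X\mid \|h-\beta v\|<\|h\|-\beta r\ \text{ for some }\beta>0\big\}.
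\]
If $z^*\in B_{Z^*}$ and $\scal{h}{z^*}=\|h\|$, then
$\|h\|-\beta\scal{v}{z^*}\le\|h-\beta v\|$. Hence
\begin{equation}\label{e:cone}
h\in C(v),\quad z^*\in B_{Z^*},\quad\scal{h}{z^*}=\|h\|
\quad\Longrightarrow\quad\scal{v}{z^*}>r.
\end{equation}

Assume that there is $(x_1,v_1)\in\gra A$ with $x_1\in U'$ and $\|v_1\|>r$. We
construct $(x_n,v_n)\in\gra A$ with $x_n\in U'$, together with $h_n\in X$ and
$z_n^*\in B_{Z^*}$, such that
\begin{align}
&h_n\in C(v_1)\cap\dots\cap C(v_n),\quad\scal{h_n}{z_n^*}=\|h_n\|
&&(n\ge1),\label{e:ind1}\\
&x_n\in D,\quad v_n=s(x_n),\quad\scal{k(x_n)}{z_i^*}<4\eps
&&(n>i\ge1).\label{e:ind2}
\end{align}
Put $h_1:=v_1$, which lies in $C(v_1)$ (take $\beta=1$), and let
$z_1^*\in B_{Z^*}$ norm $h_1$.

Suppose that the construction has been carried out up to $n$. Since $s(D)$ is
bounded and the sets $C(v_i)$ are open, there is $\alpha>0$ such that
\begin{equation}\label{e:keep}
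h_n+\alpha s(D)\subseteq C(v_1)\cap\dots\cap C(v_n).
\end{equation}
Since $h_n\in C(v_n)$, we have $(\|h_n\|-\|h_n-\beta v_n\|)/\beta>r$ for some
$\beta>0$. Lemma~\ref{l:slope}, applied at $(x_n,v_n)$ with $h=h_n$ and small
$\eta$, gives a nonempty open set $V\subseteq U'$ such that
\begin{equation}\label{e:grow}
\|h_n+\alpha w\|>\|h_n\|+\alpha r,\quad\forall w\in A(V).
\end{equation}
The weakly open set $\{z\in Z\mid\scal{z}{z_i^*}<4\eps,\ i=1,\dots,n\}$ contains
$3\eps B_Z$. By \eqref{e:near}, it therefore contains $k(x_{n+1})$ for some
$x_{n+1}\in D\cap V$. Set
\[
v_{n+1}:=s(x_{n+1}),\qquad h_{n+1}:=h_n+\alpha v_{n+1},
\]
and let $z_{n+1}^*\in B_{Z^*}$ norm $h_{n+1}$. By \eqref{e:keep},
$h_{n+1}\in C(v_i)$ for $i\le n$. By \eqref{e:grow}, $h_{n+1}\in C(v_{n+1})$ (take
$\beta=\alpha$). This completes the induction.

From \eqref{e:cone}, \eqref{e:ind1} and \eqref{e:sk} we get
\begin{equation}\label{e:big}
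\scal{k(x_n)}{z_i^*}>r-\eps=5\eps\qquad(i\ge n\ge2).
\end{equation}
Let $z\in K$ be a weak cluster point of $(k(x_n))_{n\ge2}$, and let $z^*$ be a
weak$^*$ cluster point of $(z_i^*)_{i\ge1}$. By \eqref{e:big},
$\scal{k(x_n)}{z^*}\ge5\eps$ for each $n\ge2$, so $\scal{z}{z^*}\ge5\eps$. By
\eqref{e:ind2}, $\scal{z}{z_i^*}\le4\eps$ for each $i$, so
$\scal{z}{z^*}\le4\eps$. This contradiction shows that $A(U')\subseteq rB_X$.
\end{proof}

Our second main result follows. It makes no assumption on the norm, on the
domain or on maximality.

\begin{theorem}[Generic continuity]\label{t:WCG}
Suppose that $X$ is isomorphic to a subspace of a WCG space. Then every
accretive operator $A\colon X\To X$ is generically continuous.
\end{theorem}

\begin{proof}
Regard $X$ as a subspace of a WCG space $(Z,\|\cdot\|_Z)$, with
$c^{-1}\|x\|_Z\le\|x\|\le c\|x\|_Z$ on $X$. Then
$z\mapsto\inf_{x\in X}(\|x\|+c\|z-x\|_Z)$ is an equivalent norm on $Z$ that
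extends $\|\cdot\|$. We give $Z$ this norm. Let $K\subseteq Z$ be weakly compact
with $\bigcup_m mK$ dense in $Z$.

Fix $\eps>0$. The set $\{x\in\dom A\mid\osc_A(x)>12\eps\}$ is the union of the
sets
\[
N_m:=\big\{x\in\dom A\mid\osc_A(x)>12\eps,\
Ax\cap(mK+\eps B_Z)\ne\varnothing\big\},\quad m\in\NN.
\]
Suppose that some $N_m$ is dense in a nonempty open set $U$. By
Proposition~\ref{p:osc}, $\diam A(U')\le12\eps$ for a nonempty open set
$U'\subseteq U$. But then $U'$ misses $N_m$, which is a contradiction. So each
$N_m$ is nowhere dense. Taking $\eps=1/j$ for $j\in\NN$ completes the proof.
\end{proof}

A sufficiently convex norm gives both regularity properties, whatever the
isomorphic type of the space.

\begin{theorem}[LUR norms]\label{t:LUR}
Suppose that the norm of $X$ is LUR, and let $A\colon X\To X$ be accretive. Then
$A$ is generically continuous, and it is locally bounded at each point of
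$\inte\dom A$.
\end{theorem}

\begin{proof}
Fix $\eps>0$. For $l,m\in\NN$, let $E_{l,m}$ be the set of $v\in X$ such that
$\frac{l-1}{m}\le\|v\|\le\frac lm$ and, for all $w\in X$,
\[
\|w\|\le\|v\|+\tfrac1m\ \text{ and }\ \|v+w\|\ge2\|v\|-\tfrac1m
\quad\Longrightarrow\quad\|w-v\|\le\eps.
\]
These sets cover $X$ by \eqref{e:LUR}. For generic continuity it suffices to
show that each set
\[
N_{l,m}:=\{x\in\dom A\mid\osc_A(x)>2\eps,\ Ax\cap E_{l,m}\ne\varnothing\}
\]
is nowhere dense. Suppose that $N_{l,m}$ is dense in a nonempty open set $U$. By
Lemma~\ref{l:test}, $A(U)\subseteq\frac lmB_X$. Take $x\in N_{l,m}\cap U$ and
$v\in Ax\cap E_{l,m}$. Lemma~\ref{l:slope} with $h=v$, $\alpha=\beta=1$ and
$\eta=\frac1m$ gives a nonempty open $V\subseteq U$ such that
$\|v+w\|\ge2\|v\|-\frac1m$ for all $w\in A(V)$. Hence $A(V)\subseteq B_\eps(v)$.
So $V$ misses $N_{l,m}$, a contradiction.

For local boundedness, we may assume that the point is $0$ and that
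$RB_X\subseteq\dom A$ with $R>0$. By the first part, $A$ is bounded on some ball
$B_\rho(y)\subseteq RB_X$ with $\rho>0$. Suppose that $(x_n,u_n)\in\gra A$,
$x_n\to0$ and $0<\|u_n\|\to\infty$. Put $e_n:=u_n/\|u_n\|$ and $w_n:=y+\rho e_n$.
Using \eqref{e:test} at the point $w_n$ with $t=\rho$, and at the point $-y$ with
$t=\rho/2$, we obtain
\[
\limsup\|w_n\|\le\|y\|\quad\text{and}\quad\liminf\|y+w_n\|\ge2\|y\|.
\]
By \eqref{e:LUR}, $w_n\to y$. This contradicts $\|w_n-y\|=\rho$.
\end{proof}

In the absence of such hypotheses, even generic single-valuedness can fail. As
usual, $\omega_1$ is the first uncountable ordinal.

\begin{theorem}[Failure of generic single-valuedness]\label{t:ell1}
Let $X$ be the $\ell^1$-sum of nonzero Banach spaces
$(E_\gamma)_{\gamma<\omega_1}$; for instance, let $X=\ell^1(\omega_1)$. Then there
is an $m$-accretive operator $A\colon X\To X$ such that
\[
\dom A=X,\qquad\ran A=B_X,\qquad\diam Ax=2\quad\forall x\in X.
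\]
Moreover, no selection of $A$ is continuous at any point.
\end{theorem}

\begin{proof}
Put $\sigma(0):=0$, and $\sigma(x):=\sup\{\gamma\mid x_\gamma\ne0\}$ for $x\ne0$.
Supports are countable, so $\sigma(x)<\omega_1$. Let $A0:=B_X$. For $x\ne0$, let
$Ax$ consist of all $u\in X$ such that
\[
\|u\|=1,\qquad u_\gamma=0\ \text{ for }\gamma<\sigma(x),\qquad
u_{\sigma(x)}\in\RR_+x_{\sigma(x)}\ \text{ if }x_{\sigma(x)}\ne0,
\]
where $\RR_+:=[0,+\infty)$. The set $Ax$ contains the unit sphere of $E_\gamma$
for every $\gamma>\sigma(x)$. This gives the assertions on the domain, range and
diameters. Given $u\in Ax$, take $\gamma>\max\{\sigma(x),\sigma(u)\}$ and
$0\ne e\in E_\gamma$. For $t>0$, every element of $A(x+te)$ is a unit vector whose
support is disjoint from that of $u$, so its distance from $u$ is at least $1$.
Hence no selection is continuous at $x$.

We next show that $A$ is accretive. Let $(x,u),(y,v)\in\gra A$ with $x\ne y$, and
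let $\lambda>0$. By symmetry we may assume that $y\ne0$ and
$\sigma(x)\le\beta:=\sigma(y)$. If $x_\beta\ne0=y_\beta$, then $\sigma(x)=\beta$
and we may interchange the two pairs. So only the two cases below remain. Let $P$
be the projection onto the coordinates $\gamma<\beta$, and let $Q:=\Id-P$. Note
that $Pv=0$.

\emph{Case 1}: $x_\beta=0$. Then $Qx=0$, and $\|Qy+\lambda v\|=\|Qy\|+\lambda$ by
the definition of $Ay$. Since $\|Pu\|+\|Qu\|\le1$,
\begin{align*}
\|x-y+\lambda(u-v)\|&=\|P(x-y)+\lambda Pu\|+\|Qy+\lambda v-\lambda Qu\|\\
&\ge\|P(x-y)\|-\lambda\|Pu\|+\|Qy\|+\lambda-\lambda\|Qu\|\\
&\ge\|x-y\|.
\end{align*}

\emph{Case 2}: $p:=x_\beta\ne0$ and $q:=y_\beta\ne0$. Write $\hat p:=p/\|p\|$ and
$\hat q:=q/\|q\|$. We use the elementary inequality
\begin{equation}\label{e:radial}
\|p-q+c(\hat p-\hat q)\|\ge\|p-q\|,\quad\forall c\ge0.
\end{equation}
To verify it, assume by symmetry that $\|p\|\ge\|q\|$. Then
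\[
p-q+c(\hat p-\hat q)=\Big(1+\frac{c}{\|q\|}\Big)(p-q)
-\frac{c\,(\|p\|-\|q\|)}{\|q\|}\,\hat p,
\]
and the last term has norm at most $c\|p-q\|/\|q\|$.

Now $Pu=Pv=0$, $u_\beta=a\hat p$ and $v_\beta=b\hat q$ with $a,b\in[0,1]$. The
parts of $u$ and $v$ beyond $\beta$ have norms $1-a$ and $1-b$. Therefore
\begin{align*}
\|x-y+\lambda(u-v)\|
&\ge\|P(x-y)\|+\|p-q+\lambda(a\hat p-b\hat q)\|+\lambda|a-b|\\
&\ge\|P(x-y)\|+\|p-q+\lambda b(\hat p-\hat q)\|\\
&\ge\|x-y\|\qquad\text{(by \eqref{e:radial})}.
\end{align*}

It remains to solve $z\in x+\lambda Ax$. If $\|z\|\le\lambda$, take $x:=0$.
Otherwise, let $\beta$ be the least ordinal with
$\sum_{\gamma>\beta}\|z_\gamma\|\le\lambda$. Then
$\sum_{\gamma\ge\beta}\|z_\gamma\|\ge\lambda$. Indeed, this sum is $\|z\|$ if
$\beta=0$, and otherwise it is the infimum over $\beta'<\beta$ of the numbers
$\sum_{\gamma>\beta'}\|z_\gamma\|>\lambda$. Choose $\theta\in[0,1]$ with
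$\theta\|z_\beta\|+\sum_{\gamma>\beta}\|z_\gamma\|=\lambda$. Define $x$ by
\[
x_\gamma:=z_\gamma\quad(\gamma<\beta),\qquad x_\beta:=(1-\theta)z_\beta,\qquad
x_\gamma:=0\quad(\gamma>\beta),
\]
and put $u:=(z-x)/\lambda$. Then $\|u\|=1$, $\sigma(x)\le\beta$, and $u$ vanishes
below $\beta$. Also $u_\beta\in\RR_+x_\beta$ if $x_\beta\ne0$. Hence $u\in Ax$.
\end{proof}

For $L^1$-spaces the picture is now complete.

\begin{corollary}[$L^1$-spaces]\label{c:L1}
Let $\mu$ be any measure, and give $L^1(\mu)$ its usual norm. Every accretive
operator on $L^1(\mu)$ is locally bounded at each interior point of its domain.
All accretive operators on $L^1(\mu)$ are generically continuous if and only if
$L^1(\mu)$ is WCG.
\end{corollary}

\begin{proof}
The space $L^1(\mu)$ is weakly sequentially complete, so Theorem~\ref{t:bdd}
applies. If it is WCG, then Theorem~\ref{t:WCG} applies as well.

Suppose that it is not WCG. Take a maximal family $(S_i)_{i\in I}$ of sets of
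finite positive measure with pairwise null intersections. Then $L^1(\mu)$ is
isometric to the $\ell^1$-sum of the spaces $L^1(S_i,\mu)$. If $I$ were countable,
this would be the $L^1$-space of a $\sigma$-finite measure, and so WCG. Hence $I$
can be partitioned into $\omega_1$ nonempty sets, and Theorem~\ref{t:ell1}
applies.
\end{proof}

\begin{remark}
Both $c_0$ and $\ell^1(\omega_1)$ have equivalent LUR norms \cite{DGZ}. By
Theorem~\ref{t:LUR}, the failures in Example~\ref{ex:c0} and
Theorem~\ref{t:ell1} disappear from these spaces after a suitable renorming.
\end{remark}

\section{Further examples and applications}\label{s:final}

Generic single-valuedness can also fail in a supremum norm.

\begin{example}\label{ex:CK}
Let $L:=\beta\NN\setminus\NN$ and $X:=C(L)=\ell^\infty/c_0$. Let $Ax$ be the set
of characteristic functions $1_G$ of nonempty clopen sets $G\subseteq L$ on which
$x$ equals $\max x$. Then $A$ is accretive, and $\diam Ax=1$ for every $x\in X$.
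\end{example}

\begin{proof}
The space $L$ is zero-dimensional, it has no isolated points, and each nonempty
$G_\delta$ subset of $L$ has nonempty interior \cite[Chapter~3]{Walker}. So the
set where $x$ is maximal contains two different nonempty clopen sets, and
$\diam Ax=1$.

Let $1_G\in Ax$, $1_H\in Ay$ and $h:=x-y$. By symmetry, assume that $h(t)=\|h\|$
for some $t\in L$. If $t\in H$, then for any $t'\in G$ we have
$h(t')\ge\max x-\max y\ge h(t)$. Thus $h$ takes the value $\|h\|$ at a point of
$G\cup(L\setminus H)$. At that point $1_G-1_H\ge0$, and \eqref{e:acc} follows.
\end{proof}

We do not know whether every accretive operator with full domain on
$\ell^\infty$, in its usual norm, is generically continuous.

Outside Hilbert space, the inverse of an accretive operator need not be
accretive, so its local boundedness is a separate matter. Hochart
\cite[Proposition~2]{Hoch} proved it in finite dimensions. A basic case is
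$A=\Id-T$ with $T\colon X\to X$ nonexpansive; here $A$ is accretive and $A^{-1}u$
is the fixed point set of $T+u$. Lins \cite[Section~3]{Lins} showed that in
Hilbert space these sets are bounded whenever $\Id-T$ is onto, and asked whether
the same holds in other Banach spaces. The answer depends on the norm.

Recall that the norm is \emph{uniformly G\^ateaux smooth} if, for each $v\in X$,
\begin{equation}\label{e:UG}
\sup_{\|e\|=1}\big(\|e+sv\|+\|e-sv\|-2\big)=o(s)\quad\text{as }s\to0^+.
\end{equation}
This holds in $L^p$ for $1<p<\infty$, and every separable space has an
equivalent norm of this kind \cite{DGZ}.

\begin{proposition}[Local boundedness of inverses]\label{p:inv}
Suppose that the norm of $X$ is uniformly G\^ateaux smooth, and let
$A\colon X\To X$ be accretive. Then $A^{-1}$ is locally bounded at each point of
$\inte\ran A$. In particular, if $T\colon X\to X$ is nonexpansive and $\Id-T$ is
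onto, then $T+u$ has a nonempty bounded fixed point set for every $u\in X$.
\end{proposition}

\begin{proof}
We may assume that the point is $0$. Suppose that $(x_n,u_n)\in\gra A$,
$u_n\to0$ and $0<\|x_n\|\to\infty$, and put $e_n:=x_n/\|x_n\|$. For $m\in\NN$, let
$F_m$ be the closure of $A(mB_X)$. Applying \eqref{e:acc} with
$\lambda=t\|x_n\|$ and passing to the closure, we find that
\begin{equation}\label{e:co}
1\le\|e_n-tv\|+t\|u_n\|+\frac{2m}{\|x_n\|},\quad
\forall v\in F_m,\ \forall t>0,\ \forall n\in\NN.
\end{equation}
The sets $F_m$ increase and cover a ball centred at $0$. By Baire's theorem,
there are $m$, $v_0$ and $\rho>0$ such that $B_\rho(v_0)\subseteq F_m$ and
$-v_0\in F_m$.

Fix $s>0$. For $v=v_0+\rho e_n$ and $t=s/(1+s\rho)$ we have
$e_n-tv=(e_n-sv_0)/(1+s\rho)$. Using \eqref{e:co} with this choice, and then with
$v=-v_0$ and $t=s$, we get
\[
\liminf\|e_n-sv_0\|\ge1+s\rho\quad\text{and}\quad\liminf\|e_n+sv_0\|\ge1.
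\]
So for $v=v_0$ the supremum in \eqref{e:UG} is at least $s\rho$ for every $s>0$,
a contradiction.
\end{proof}

In general the answer to Lins's question is negative. In contrast with
Theorem~\ref{t:char}, no infinite-dimensional space behaves well in all of its
equivalent norms.

\begin{example}[Surjective displacement with unbounded fixed point set]
\label{ex:Lins}
Let $X$ be infinite-dimensional. Let $(e_n)$ be a normalized basic sequence in
$X$, and extend its coordinate functionals to a bounded sequence $(f_n)$ in
$X^*$. Define an equivalent norm and a map $T\colon X\to X$ by
\begin{gather*}
\nn{x}:=\max\Big\{\|x\|,\ \sup_{k\ne n}\big(|f_k(x)|+|f_n(x)|\big)\Big\},\\
Tx:=\sum_n\min\{n,\psi_n(x)\}\,e_n,\qquad
\psi_n(x):=\Big(f_n(x)-\sup_{k\ne n}|f_k(x)|\Big)^+,
\end{gather*}
where the first supremum is over all pairs of distinct indices. Then $T$ is
nonexpansive for $\nn{\cdot}$ and $\Id-T$ is onto, but the fixed point set of $T$
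is unbounded. For $X=\ell^1$ with its usual basis, $\nn{\cdot}$ is the usual
norm.
\end{example}

\begin{proof}
For each $x$, at most one $\psi_n(x)$ is nonzero. Each $\psi_n$ is $1$-Lipschitz
for $\nn{\cdot}$, and $\nn{e_n}=1$. Hence $\nn{Tx-Ty}\le\nn{x-y}$ whenever $Tx$
and $Ty$ are multiples of the same $e_n$. Otherwise $\psi_n(x)>0$ and
$\psi_m(y)>0$ for some $m\ne n$, and
\[
\nn{Tx-Ty}\le\psi_n(x)+\psi_m(y)\le f_n(x-y)-f_m(x-y)\le\nn{x-y}.
\]
So $T$ is nonexpansive.

Let $y\in X$. If $\psi_n(y)=0$ for all $n$, then $y-Ty=y$. If $\psi_n(y)>0$, then
$x:=y+ne_n$ satisfies $\psi_n(x)>n$, so $Tx=ne_n$ and $x-Tx=y$. Thus $\Id-T$ is
onto. Finally, $T(ne_n)=ne_n$ for every $n\in\NN$.
\end{proof}

\end{document}
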